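\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}

\begin{document}

\title[Semiclassical NLS: validity of the Whitham equations]{Semiclassical limit of the focusing NLS: validity of the Whitham equations in arbitrary genus}
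\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two statements about the genus $N$ Whitham equations for the focusing nonlinear Schr\"odinger (fNLS) equation with small dispersion $\e$, assuming distinct branchpoints and finite characteristic velocities: a) every analytic solution is followed, on a compact interval and for a time independent of $\e$, by exact multisoliton solutions of the fNLS, with error $O(\e)$; b) every $C^1$ modulation that is followed by exact solutions, whatever their scattering data, satisfies the Whitham equations. We also determine which solutions of the Whitham equations come from a $g$-function.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the limit $\e\to0^+$ of the focusing nonlinear Schr\"odinger (fNLS) equation
\begin{equation}\label{nls}
i\e\psi_t+\tfrac12\e^2\psi_{xx}+|\psi|^2\psi=0 .
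\end{equation}
Its finite-gap solutions of genus $N$ are labelled by branchpoints $\ba=(\al_0,\dots,\al_N)$ in the upper half-plane $\C^+$ and by $N+1$ phases. Whitham theory predicts that slowly varying branchpoints obey a system
\begin{equation}\label{wh}
(\al_j)_t=V_j(\ba,\bar\ba)\,(\al_j)_x,\qquad j=0,\dots,N .
\end{equation}

Tovbis and El \cite{TE}, building on \cite{TV}, showed that the branchpoints selected by the $g$-function of the Riemann--Hilbert Problem (RHP) approach satisfy \eqref{wh}. They identified the equations for these branchpoints with the hodograph solution. Their argument leads from suitable scattering data to a solution of \eqref{wh}. It leaves open whether a \emph{given} solution of \eqref{wh} describes any solution of \eqref{nls}. We answer this question, for short time, in every genus.

Our main results are the following.
\begin{itemize}
\item Every regular analytic solution of \eqref{wh}, with arbitrary initial phases, is followed with error $O(\e)$ by exact solutions of \eqref{nls} on a rectangle $I\times[-T,T]$ independent of $\e$. These solutions are multisolitons with $O(1/\e)$ solitons and bounded mass. They have a two-scale form up to an exponentially small error, and no non-resonance condition is needed (Theorem \ref{main}).
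\item Every regular $C^1$ modulation that is followed by exact solutions satisfies \eqref{wh}. In contrast with \cite{TE}, nothing is assumed about scattering data (Theorem \ref{nec}). Where \eqref{wh} is elliptic, it is therefore necessary and sufficient for a $C^1$ modulation to occur locally (Corollary \ref{iff}).
\item We give an exact criterion for a solution of \eqref{wh} to be one of the $g$-function solutions of \cite{TE} (Theorem \ref{gthm}). The first result also covers the solutions that fail this criterion.
\end{itemize}
Here ``regular'' means that the branchpoints are distinct and the quasimomentum differential does not vanish at them, so that the velocities $V_j$ are defined.

The averaging method of Whitham \cite{W} was extended to multiphase waves in \cite{AB,FFM}, and \eqref{wh} was obtained in \cite{FL,P}. For formal asymptotic solutions see \cite{DM,Kr,BE}. The rigorous results closest to ours are of three kinds.

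First, the steepest descent method gives modulated finite-gap asymptotics for special families of data \cite{KMM,TVZ,JM}. The modulation is then an output of the analysis, and global sign conditions on the $g$-function must be verified in each case.

Second, general analytic modulations have been justified when the carrier is a plane wave, that is, for $N=0$. This is due to G\'erard \cite{Ge} and to D\"ull and Schneider \cite{DS}; see \cite{BKZ} for Sobolev data in the defocusing case. The multiphase theorem of Bridges, Kostianko and Schneider \cite{BKS} concerns plane waves of coupled NLS equations. In all these works a symmetry removes the fast phases from the equation. This is no longer possible for $N\ge1$, and for $N\ge2$ a direct expansion meets small divisors. A one-phase analytic construction for a nonlinear wave equation was given by Lebeau \cite{Le}.

Third, for non-harmonic periodic waves the linearized Whitham system is known to predict long-wave spectral stability correctly \cite{JZ,CM}, and the nonlinear stability of periodic KdV waves under localized perturbations is studied in \cite{BR}. These results concern a neighborhood of one fixed wave. We know of no earlier validity theorem for general modulations of fNLS waves of genus $N\ge1$.

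Our theorem has two limitations. The time $T$ may be shorter than the life span of the solution of \eqref{wh}. Also, the initial data are prescribed only on $I$ and only up to $O(\e)$; the construction selects the rest.

Section \ref{s2} fixes the notation and states the main theorem. In Section \ref{s3} we correct the quasimomentum and the quasienergy. This is a scalar problem that contains no fast phases, which is why small divisors do not appear. In Section \ref{s4} an RHP turns the corrected quantities into an approximate wave function. In Section \ref{s5} we replace it by an exact one, and then by that of a multisoliton. Sections \ref{s6} and \ref{s7} contain the other two results.

\section{Finite-gap waves and Whitham equations}\label{s2}

We write $\s_1,\s_2,\s_3$ for the Pauli matrices, $\theta=xz+tz^2$, and $F^\sharp(z)=F(\bar z)^\dagger$. A matrix function is called \emph{symmetric} if $F^\sharp F=\one$. The positive constants $C,c$ do not depend on $\e$ or on the phases, and may change from line to line.

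Equation \eqref{nls} is the compatibility condition of the Lax pair \cite{ZS}
\begin{equation}\label{lax}
\begin{aligned}
\e\Psi_x&=(-iz\s_3+Q)\Psi,\\
\e\Psi_t&=\bigl(-iz^2\s_3+zQ+\tfrac i2\s_3(\e Q_x-Q^2)\bigr)\Psi,
\end{aligned}
\qquad Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}.
\end{equation}
The ratio $w=\Psi_{12}/\Psi_{22}$ satisfies $\e w_x=-2izw+\psi+\bar\psi w^2$. Hence, if $\Psi e^{i\theta\s_3/\e}$ is holomorphic and equal to $\one$ at $z=\infty$, then
\begin{equation}\label{rec}
\frac{\Psi_{12}}{\Psi_{22}}=\frac{\psi}{2iz}+\frac{\e\psi_x}{4z^2}+O(z^{-3}).
\end{equation}

A \emph{configuration} consists of distinct points $\al_0,\dots,\al_N\in\C^+$ and disjoint smooth cuts $\g_j$. The cut $\g_j$ runs from $\bar\al_j$ to $\al_j$ and is invariant under conjugation. The cuts matter only up to deformation, and we deform them freely. A \emph{modulation} $\ba(x,t)$ is a continuous family of configurations. We denote by $\al_\nu$ any of the $2N+2$ branchpoints; when $\nu$ and $j$ occur together, $\al_\nu$ is an endpoint of $\g_j$. Let $\g=\bigcup\g_j$, and let $\mathcal R$ be the Riemann surface of $R(z)=\prod_\nu(z-\al_\nu)^{1/2}\sim z^{N+1}$.

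\begin{lemma}\label{uniq}
Let $\rho$ be bounded and holomorphic in $\C\setminus\g$, with $\rho(\infty)=0$ and $\rho_++\rho_-=c_j$ on $\g_j$ for some constants $c_j$. Then $\rho=0$ and all $c_j=0$.
\end{lemma}

\begin{proof}
The differential equal to $d\rho$ on the first sheet and to $-d\rho$ on the second is holomorphic on $\mathcal R$. Its periods around all the cuts vanish, so it is zero.
\end{proof}

The quasimomentum $p$ and the quasienergy $q$ are the integrals of the usual normalized differentials $dp,dq$ (see \cite[Section 2]{TE}). They are holomorphic in $\C\setminus\g$, bounded near $\g$, and satisfy
\[
p=z+O(z^{-1}),\quad q=z^2+O(z^{-1}),\qquad p_++p_-=k_j,\quad q_++q_-=\omega_j\ \text{ on }\g_j .
\]
The wavenumbers $k_j$ and the frequencies $\omega_j$ are real, and $p^\sharp=p$, $q^\sharp=q$. All these quantities depend holomorphically on the $2N+2$ branchpoints. Near $\al_\nu$ we have
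\[
s_\nu:=p-k_j/2=(z-\al_\nu)^{1/2}a_\nu(z)
\]
with $a_\nu$ holomorphic. The configuration is \emph{regular} if $a_\nu(\al_\nu)\ne0$ for all $\nu$. In that case $q-\omega_j/2=v_\nu s_\nu$ with $v_\nu$ holomorphic near $\al_\nu$. The velocity of $\al_\nu$ in \eqref{wh} is $v_\nu(\al_\nu)=(dq/dp)(\al_\nu)$.

The next two lemmas are known; see \cite{FFM,FL} and \cite{Zh,BT} respectively. We include the short proofs in our normalization.

\begin{lemma}\label{closed}
A regular $C^1$ modulation satisfies \eqref{wh} if and only if $p_t=q_x$. In that case $(k_j)_t=(\omega_j)_x$ and $(s_\nu)_t=(v_\nu s_\nu)_x$.
\end{lemma}

\begin{proof}
The function $\rho=p_t-q_x$ vanishes at infinity, and $\rho_++\rho_-=(k_j)_t-(\omega_j)_x$ on $\g_j$. Near $\al_\nu$,
\[
\rho=-\tfrac12a_\nu(\al_\nu)\bigl[(\al_\nu)_t-v_\nu(\al_\nu)(\al_\nu)_x\bigr](z-\al_\nu)^{-1/2}+O(1).
\]
Thus \eqref{wh} says that $\rho$ is bounded, and Lemma \ref{uniq} applies.
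\end{proof}

\begin{lemma}\label{model}
For every configuration and every $\ph\in\R^{N+1}$ there is a unique matrix $M(z;\ba,\ph)$, holomorphic in $\C\setminus\g$, with $M(\infty)=\one$, $M=O(|z-\al_\nu|^{-1/4})$ at the branchpoints, and
\[
M_+=M_-J(\ph_j)\ \text{ on }\g_j,\qquad J(\phi)=\begin{pmatrix}0&-e^{-i\phi}\\e^{i\phi}&0\end{pmatrix}.
\]
It is symmetric, has determinant one, and is real analytic in $(\ba,\ph)$.
\end{lemma}

\begin{proof}
Let $\beta_j=((z-\al_j)/(z-\bar\al_j))^{1/4}$. The matrix $e^{-i\ph_j\s_3/2}\beta_j^{-\s_2}e^{i\ph_j\s_3/2}$ has the required jump on $\g_j$. Dividing by it near $\g_j$ gives an RHP on closed loops whose jump is unimodular and analytic in $z,\ba,\ph$. This problem is Fredholm of index zero.

Let a row vector $\mu=O(z^{-1})$ solve the homogeneous problem. Since $J$ is unitary, $\mu\mu^\sharp$ has no jump. Its singularities are removable, so it vanishes. On $\R$ it equals $|\mu|^2$, whence $\mu=0$. This proves existence, uniqueness and analytic dependence. Liouville's theorem gives $MM^\sharp=\one$ and $\det M=1$.
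\end{proof}

Define $\psi_N$ and $\psi_N'$ by
\begin{equation}\label{psiN}
\frac{M_{12}}{M_{22}}=\frac{\psi_N(\ba,\ph)}{2iz}+\frac{\psi_N'(\ba,\ph)}{4z^2}+O(z^{-3}).
\end{equation}
If $\ba$ is constant and $\ph=\ph^0+(kx+\omega t)/\e$, then the jumps of $Me^{-i(px+qt)\s_3/\e}$ do not depend on $x,t$. By the usual dressing argument this matrix solves \eqref{lax} with $\psi=\psi_N$ and $\e\psi_x=\psi_N'$. Thus $\psi_N$ is the finite-gap solution; its theta function formula can be found in \cite{BT}.

\begin{example}
For $N=0$ and $\al_0=a+ib$ we have $p=R+a$, $k_0=2a$, $\omega_0=2a^2-b^2$ and $V_0=\frac32\al_0+\frac12\bar\al_0$. The wave is $\psi_0=ibe^{-i\ph_0}$.
\end{example}

By the Cauchy--Kovalevskaya theorem, any regular real analytic data $\ba(x,0)$ on a compact interval $I$ define a solution of \eqref{wh} near $I\times\{0\}$. Our main theorem applies to all of them.

\begin{theorem}\label{main}
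Let $N\ge0$, let $I$ be a compact interval, and let $\ba(x,t)$ be a regular real analytic solution of \eqref{wh} near $I\times\{0\}$. Let $\eta=(\eta_0,\dots,\eta_N)$ be real with $d\eta=k\,dx+\omega\,dt$. There are $T,C,c,\e_0>0$ with the following property.

For every $\e<\e_0$ and every $\ph^0\in\R^{N+1}$, equation \eqref{nls} has an $n$-soliton solution $\psi_\e$, with $n\le C/\e$ and with eigenvalues in $|z|<C$, such that on $I\times[-T,T]$
\begin{equation}\label{est}
\bigl|\psi_\e-\psi_N(\ba,\ph^0+\eta/\e)\bigr|+\bigl|\e\partial_x\psi_\e-\psi_N'(\ba,\ph^0+\eta/\e)\bigr|\le C\e .
\end{equation}
Moreover, on the same rectangle,
\begin{equation}\label{est2}
\psi_\e=\hat\psi(x,t,\ph^0+\hat\eta/\e;\e)+O(e^{-c/\e}).
\end{equation}
Here $\hat\eta=\eta+O(\e^2)$ is real, $\hat\psi(x,t,\ph;\e)$ is $2\pi$-periodic in each $\ph_j$, and $\hat\psi-\psi_N(\ba,\ph)=O(\e)$ in the $C^1$ norm in $(x,t,\ph)$. Neither $\hat\eta$ nor $\hat\psi$ depends on $\ph^0$.
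\end{theorem}

The proof occupies Sections \ref{s3}--\ref{s5}. We take $I=[0,L]$ and $\eta(0,0)=0$, and assume that $\e$ is small.

\section{Dispersive corrections to the quasimomentum and the quasienergy}\label{s3}

Let $\hat s$ be a nonvanishing function and $S_x=\hat s$. The Liouville--Green functions $y=\hat s^{-1/2}e^{\mp iS/\e}$ are exact solutions of
\begin{equation}\label{F}
\e^2y_{xx}+F[\hat s]\,y=0,\qquad F[\hat s]=\hat s^2-\e^2\bigl(\tfrac14\ell^2-\tfrac12\ell_x\bigr),\qquad \ell=\hat s_x/\hat s .
\end{equation}
Suppose also that $S_t=\hat v\hat s$, so that $\hat s_t=(\hat v\hat s)_x$. Then
\begin{equation}\label{Ft}
y_t=\hat vy_x-\tfrac12\hat v_xy,\qquad F_t=\hat vF_x+2\hat v_xF+\tfrac12\e^2\hat v_{xxx}.
\end{equation}
The first identity follows by logarithmic differentiation, and the second is its compatibility condition with \eqref{F}. These are classical identities of the KdV hierarchy. A conservation law of the form $\hat s_t=(\hat v\hat s)_x$ is also the starting point of Kamchatnov's derivation of Whitham equations \cite{Ka}.

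In general $F[s_\nu]$ has a pole at $z=\al_\nu$. We shall correct $p$ and $q$ outside small discs around the branchpoints so that $F$ extends holomorphically into the discs, up to an exponentially small error.

Continue all the $\al_\nu$ holomorphically in $(x,t)$. Fix $r>0$ and then $\delta>0$ so small that the following holds for $\operatorname{dist}(x,I)\le2\delta$, $|t|\le\delta$. The discs $|z-\al_\nu(x,0)|\le5r$ are disjoint, $a_\nu$ is holomorphic and nonzero on the $\nu$-th disc, and $|\al_\nu(x,t)-\al_\nu(x,0)|<r/2$. We arrange that each disc meets only its own cut, along one arc. Outside the discs of radius $r$ the cuts are taken independent of $t$ and, locally, of $x$. From now on $t$ is real.

For $0<\la\le1$ let $\B_\la$ be the space of tuples $f=(f_\nu)$, where $f_\nu(z,x)$ is bounded and holomorphic in
\[
\operatorname{dist}(x,I)<\la\delta,\qquad (2-\la)r<|z-\al_\nu(x,0)|<(3+\la)r .
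\]
It carries the supremum norm $\|\cdot\|_\la$. Let $\B_\la^+$ be the subspace of tuples that extend holomorphically into the holes of these annuli. Operations on tuples are componentwise, and we omit $\nu$. Then $s^2,v\in\B_1^+$ and $s^{-2},s_x/s,s_t/s\in\B_1$, uniformly in $t$. Derivatives in $x$ are taken at fixed $z$. Since $\al_\nu$ is Lipschitz, Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|f_x\|_{\la'}\le C(\la-\la')^{-1}\|f\|_\la,\qquad \la'<\la .
\end{equation}

We call $u\in\B_\la$ \emph{admissible} at time $t$ if for each $x$ there are constants $c_j$ and a function $\rho$, holomorphic off the cuts and the holes, such that
\[
\rho(\infty)=0,\qquad \rho_++\rho_-=c_j\ \text{ on }\g_j,\qquad \rho-c_j/2=s_\nu u_\nu\ \text{ on the $\nu$-th annulus}.
\]
We call $\rho$ the \emph{outer function} of $u$.

\begin{lemma}\label{Klem}
For every $f\in\B_\la$ there is a unique $\K f\in\B_\la^+$ such that $f+\K f$ is admissible. The linear operator $\K$ is bounded uniformly in $\la$ and $t$, and is norm continuous in $t$. The corresponding $c_j$ and $\rho$ are holomorphic in $x$ and continuous in $t$, and $|c_j|+|z\rho(z)|\le C\|f\|_\la$ for large $z$.
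\end{lemma}

\begin{proof}
Let $\Gamma_\nu$ be the clockwise circle $|z-\al_\nu(x,0)|=2r$, and put
\[
\rho(z)=\frac{R(z)}{2\pi i}\left[\sum_\nu\oint_{\Gamma_\nu}\frac{s_\nu f_\nu\,d\zeta}{R(\zeta)(\zeta-z)}+\sum_{j=0}^Nc_j\int_{\g_j}\frac{d\zeta}{R_+(\zeta)(\zeta-z)}\right].
\]
The condition $\rho(\infty)=0$ is a system of $N+1$ linear equations for the $c_j$. It is nonsingular by Lemma \ref{uniq}, applied with $f=0$.

We have $\rho_++\rho_-=c_j$ on $\g_j$ and $\rho_{\rm out}-\rho_{\rm in}=s_\nu f_\nu$ on $\Gamma_\nu$. Inside $\Gamma_\nu$ the function $\rho-c_j/2$ is bounded and changes sign across the cut. It therefore equals $s_\nu h_\nu$ with $h_\nu$ holomorphic. The identity $\rho_{\rm out}-c_j/2=s_\nu(f_\nu+h_\nu)$ continues both $\rho_{\rm out}$ and $h_\nu$ to the whole annulus. Set $\K f=h$.

By compactness in $(x,t)$, the constants $c_j$ are $O(\|f\|_\la)$, and so is $\rho$ outside the discs of radius $5r/2$. The last identity then bounds $h_\nu$ outside that radius, and the maximum principle bounds it inside. The dependence on $x,t$ is seen by freezing the circles and writing the integrals over $\g_j$ as loop integrals. Uniqueness follows from Lemma \ref{uniq}.
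\end{proof}

We shall use the abstract Cauchy--Kovalevskaya theorem of Nishida \cite{Ni} in the following form. Suppose that, for all $\la'<\la<\la_0$, the map $\mathcal H(t,f)$ is continuous from $\{|t|<\delta,\ \|f\|_\la<1\}$ to $\B_{\la'}$, and
\[
\|\mathcal H(t,f)-\mathcal H(t,\tilde f)\|_{\la'}\le\frac{C\|f-\tilde f\|_\la}{\la-\la'},\qquad \|\mathcal H(t,0)\|_\la\le\frac C{\la_0-\la}.
\]
Then the problem $f_t=\mathcal H(t,f)$, $f(0)=0$ has a unique $C^1$ solution with $\|f(t)\|_\la<1$ for $|t|<\tau(\la_0-\la)$. The constant $\tau>0$ depends only on $C,\delta,\la_0$. The same holds in the scale $\B^+_\la$.

\begin{proposition}\label{corr}
There is $T>0$, independent of $\e$, such that for $|t|\le T$ there exist $u\in\B_{1/2}$, $\hat v\in\B^+_{1/2}$, $F^+\in\B^+_{1/4}$, and functions $\hat p,\hat q$ holomorphic off the cuts and the holes, with the following properties.
\begin{enumerate}
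\item[(a)] On $\g_j$ we have $\hat p_++\hat p_-=\hat k_j(x,t)$ and $\hat q_++\hat q_-=\hat\omega_j(x,t)$. Also $\hat p_t=\hat q_x$ and $\hat k_t=\hat\omega_x$.
\item[(b)] On the annuli, $\hat p-\hat k_j/2=\hat s:=s(1+u)$ and $\hat q-\hat\omega_j/2=\hat v\hat s$.
\item[(c)] The quantities $u$, $u_t$, $\hat v-v$, $\hat k-k$, $\hat\omega-\omega$ are $O(\e^2)$. So are $z(\hat p-p)$ and $z(\hat q-q)$ for large $z$.
\item[(d)] $\|F[\hat s]-F^+\|_{1/4}\le Ce^{-c/\e}$.
\end{enumerate}
For real $x$ we have $\hat p^\sharp=\hat p$, $\hat q^\sharp=\hat q$, and $\hat k,\hat\omega$ are real.
\end{proposition}

\begin{proof}
\emph{Step 1: the initial correction.} Let $t=0$. By \eqref{F},
\[
F[s(1+u)]=s^2\bigl(1+2u-2\G(u)\bigr),\qquad \G(u)=-\frac{u^2}2+\frac{\e^2}{2s^2}\Bigl(\frac{\ell^2}4-\frac{\ell_x}2\Bigr),
\]
where $\ell=s_x/s+\partial_x\log(1+u)$. Put $\mathcal T=(1+\K)\G$. If $\|u\|_\la,\|\tilde u\|_\la\le\frac12$ and $0<h<\la$, then \eqref{cauchy} and Lemma \ref{Klem} give
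\[
\|\mathcal Tu-\mathcal T\tilde u\|_{\la-h}\le C_0\Bigl(\|u\|_\la+\|\tilde u\|_\la+\frac{\e^2}{h^2}\Bigr)\|u-\tilde u\|_\la,\qquad \|\mathcal T0\|_1\le C_0\e^2 .
\]
The same estimates hold for $\G$.

We iterate $O(1/\e)$ times, as in Neishtadt's averaging theorem \cite{Ne}. Take $h=2\sqrt{C_0}\,\e$, $u^0=0$ and $u^{m+1}=\mathcal Tu^m$. As long as $mh\le\frac14$, induction gives
\[
\|u^{m+1}-u^m\|_{1-mh}\le2^{-m}C_0\e^2 .
\]
Indeed, the iterates then have norms at most $2C_0\e^2$, so the Lipschitz factor is at most $4C_0^2\e^2+\frac14\le\frac12$.

Stop at $m=\lfloor1/(4h)\rfloor$ and put $u_0=u^m$. This element of $\B_{3/4}$ is admissible and is $O(\e^2)$. Moreover,
\begin{equation}\label{F0}
F[s(1+u_0)]=F_0^++2s^2(u^m-u^{m+1}),\qquad F_0^+=s^2\bigl(1+2\K\G(u_0)\bigr).
\end{equation}
Here $F_0^+$ is bounded in $\B^+_{3/4}$, and the remainder is $O(e^{-c/\e})$ in $\B_{3/4}$.

\emph{Step 2: the evolution.} For small $u\in\B_\la$, a Neumann series gives a unique $\hat v\in\B^+_\la$ with $\hat v=v+\K(\hat vu)$. Then
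\[
b(t,u):=\hat v(1+u)-v=\hat vu+\K(\hat vu)
\]
is admissible. The map $b$ is Lipschitz in $u$, uniformly in $\la$ and $t$, and $b(t,0)=0$. Consider the equation $(su)_t=(sb)_x$, that is,
\begin{equation}\label{evol}
u_t=\partial_xb(t,u)+\frac{s_x}s\,b(t,u)-\frac{s_t}s\,u,\qquad u(0)=u_0 .
\end{equation}
By \eqref{cauchy}, Nishida's theorem applies to $(u-u_0)/\e^2$ with $\la_0=\frac34$ and with constants independent of $\e$. We obtain a solution $u=O(\e^2)$ in $\B_{5/8}$ for $|t|\le T$.

Let $\rho_0$ and $\rho_b(t)$ be the outer functions of $u_0$ and of $b(t,u(t))$. Define
\[
\hat q=q+\rho_b,\qquad \hat p=p+\rho_0+\int_0^t\partial_x\rho_b\,dt' .
\]
Lemma \ref{closed} gives (a), equation \eqref{evol} gives (b), and Lemma \ref{Klem} with Cauchy's estimate gives (c).

\emph{Step 3: propagation of \eqref{F0}.} By (a) and (b) we have $\hat s_t=(\hat v\hat s)_x$. Hence $F[\hat s]$ solves the second equation in \eqref{Ft}. This equation is linear in $F$, and its coefficients and source are bounded in $\B^+_{1/2}$. After decreasing $T$, Nishida's theorem gives a solution $F^+\in\B^+_{3/8}$ with initial value $F^+_0$.

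The function $D=e^{c/\e}(F[\hat s]-F^+)$ solves the homogeneous equation, and $D(0)$ is bounded by \eqref{F0}. Apply the theorem once more, to $D-D(0)$, and decrease $T$ again. This bounds $D$ in $\B_{1/4}$, since for a linear equation the uniqueness statement holds, by scaling, for solutions of any size. We have proved (d).

By uniqueness, every step commutes with the involution $f_\nu(z,x)\mapsto\overline{f_{\bar\nu}(\bar z,\bar x)}$, where $\bar\nu$ labels the other end of the cut. This gives the last statement.
\end{proof}

\section{The RHP for an approximate wave function}\label{s4}

From now on $(x,t)\in I\times[-T,T]$. We shall use the small norm theorem (see \cite[Chapter 7]{De}) in the following form. Let $\J$ be a unimodular matrix on finitely many disjoint circles, with $\kappa=\|\J-\one\|_{L^\infty}$ small. Then the RHP
\[
X_{\rm out}=X_{\rm in}\J,\qquad X(\infty)=\one
\]
has a unique solution with $L^2$ boundary values. It is unimodular, and it is symmetric if $\J$ is. Away from the circles $X=\one+O(\kappa)$. This estimate holds up to the circles if $\J-\one$ is holomorphic and $O(\kappa)$ in a fixed neighborhood of them. The solution is given by a Neumann series, so it inherits $C^1$ dependence on parameters.

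Near a branchpoint $\al_j\in\C^+$ define
\[
\Phi_0=s^{-\s_3/2}\,\frac{\one-i\s_1}{\sqrt2},\qquad
\Theta=\begin{pmatrix}1&0\\-\e\hat s_x/(2\hat s)&1\end{pmatrix}(1+u)^{-\s_3/2}.
\]
On the annulus, $\Theta$ is single-valued, holomorphic, unimodular and equal to $\one+O(\e)$. If $dS=\hat s(dx+\hat v\,dt)$, then the columns of $Y=\Theta\Phi_0e^{-iS\s_3/\e}$ are constant multiples of $(y,\e y_x)^T$ with $y=\hat s^{-1/2}e^{\mp iS/\e}$. By \eqref{F} and \eqref{Ft}, with $F=F[\hat s]$,
\begin{equation}\label{Y}
\e Y_x=\begin{pmatrix}0&1\\-F&0\end{pmatrix}Y,\qquad
\e Y_t=\begin{pmatrix}-\e\hat v_x/2&\hat v\\-\hat vF-\e^2\hat v_{xx}/2&\e\hat v_x/2\end{pmatrix}Y .
\end{equation}

\begin{lemma}
The matrix $E=M(z;\ba(x,t),\ph)\,e^{-i\ph_j\s_3/2}\Phi_0^{-1}$ is holomorphic and unimodular in the disc around $\al_j$.
\end{lemma}

\begin{proof}
On $\g_j$ we have $s_+^{1/2}=is_-^{1/2}$. Since $\frac12(\one+i\s_1)\s_3(\one-i\s_1)=\s_2$, the jump of $\Phi_0$ is $-i\s_2=J(0)$. This is also the jump of $Me^{-i\ph_j\s_3/2}$. Hence $E$ has no jump. Its singularity at $\al_j$ is $O(|z-\al_j|^{-1/2})$, and so is removable.
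\end{proof}

The matrix $E$ is defined up to sign. By compactness it is bounded, together with its derivatives in $(x,t,\ph)$. Let $\E$ solve the small norm problem with jump $\J=E\Theta E^{-1}$ on the circles $\Gamma_\nu$ in $\C^+$ and with jump $(\J^\sharp)^{-1}$ on their conjugates. Outside the circles put
\[
\hat M(z;x,t,\ph)=\E M .
\]
The jump is holomorphic near the circles, so they can be frozen locally in $x$. The matrix $\hat M$ is symmetric, unimodular and $2\pi$-periodic in each $\ph_j$. For large $z$,
\begin{equation}\label{MM}
\hat M=M+O(\e)\quad\text{in the $C^1$ norm in }(x,t,\ph).
\end{equation}
On the circle around $\al_j$ the jump condition reads
\begin{equation}\label{Z}
\hat Me^{-i\ph_j\s_3/2}=Z\Theta\Phi_0,\qquad Z=\E_{\rm in}E ,
\end{equation}
where $Z^{\pm1}$ are holomorphic and uniformly bounded inside the circle.

Fix $R_0$ so large that the cuts and discs lie in $|z|<R_0/2$, that $\|\hat M-\one\|\le\frac14$ for $|z|\ge R_0$, and that
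\begin{equation}\label{sign}
\operatorname{Im}\hat p\ge0\quad\text{for }|z|=R_0,\ \operatorname{Im}z\ge0 .
\end{equation}
The last condition can be met because $\hat p-z=O(z^{-1})$ has real Laurent coefficients, so that $\operatorname{Im}\hat p=(1+O(|z|^{-2}))\operatorname{Im}z$.

Let $\hat\eta$ and $\hat H$ be the primitives of $\hat k\,dx+\hat\omega\,dt$ and $\hat p\,dx+\hat q\,dt$ that vanish at $(0,0)$. Then $\hat\eta=\eta+O(\e^2)$ and $\hat H=\theta+O(z^{-1})$. We now substitute $\ph=\ph^0+\hat\eta/\e$ into $\hat M$ and define
\[
\hat\Psi=\hat Me^{-i\hat H\s_3/\e},\qquad |z|\ge R_0 .
\]

\begin{proposition}\label{applax}
There are traceless matrix polynomials $U,W$ in $z$, continuous in $(x,t)$, with $U^\sharp=-U$ and $W^\sharp=-W$, such that for $|z|\ge R_0$
\[
\e\hat\Psi_x\hat\Psi^{-1}=U+O(e^{-c/\e}),\qquad \e\hat\Psi_t\hat\Psi^{-1}=W+O(e^{-c/\e}).
\]
\end{proposition}

\begin{proof}
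Fix a point $(x_1,t_1)$ and replace $\hat H$ by the primitive that vanishes there. This does not change $\mathcal U=\e\hat\Psi_x\hat\Psi^{-1}$. For $(x,t)$ near $(x_1,t_1)$ it defines $\hat\Psi$ everywhere off the cuts outside the frozen circles $\Gamma_\nu$.

The jump of $\hat\Psi$ on $\g_j$ is
\[
J\bigl(\ph_j-(\hat H_++\hat H_-)/\e\bigr)=J\bigl(\ph_j(x_1,t_1)\bigr),
\]
which does not depend on $x,t$. Hence $\mathcal U$ is holomorphic outside the circles, with a pole at infinity. It is traceless and $\mathcal U^\sharp=-\mathcal U$. Let $U$ be its polynomial part. Then
\[
\mathcal U(z)-U(z)=\frac1{2\pi i}\sum_\nu\oint_{\Gamma_\nu}\frac{\mathcal U(\zeta)\,d\zeta}{\zeta-z}.
\]
On the circle around $\al_j$, formula \eqref{Z} gives $\hat\Psi=ZY$ with $S=\hat H-\e\ph_j/2$. By \eqref{Y},
\[
\mathcal U=\e Z_xZ^{-1}+Z\begin{pmatrix}0&1\\-F&0\end{pmatrix}Z^{-1}.
\]
If $F$ is replaced by $F^+$, the right side becomes holomorphic inside the circle and its integral vanishes. By Proposition \ref{corr}(d), the integral of $\mathcal U$ is therefore $O(e^{-c/\e})$. The conjugate circles follow by symmetry. The argument for the $t$-derivative is the same, because $\hat v$ is holomorphic in the discs.
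\end{proof}

\section{Exact wave functions and multisolitons}\label{s5}

An error of size $e^{-c/\e}$ could be amplified by a factor $e^{CL/\e}$ along $I$. We avoid this by using \eqref{sign} and integrating the two columns from opposite ends of $I$, as in Levinson's theorem.

\begin{proposition}\label{exact}
After decreasing $T$, there is a symmetric unimodular matrix $X(z;x,t)$, holomorphic in $|z|>R_0$, with $X(\infty)=\one$ and $X=\one+O(e^{-c/\e})$ for $|z|\ge2R_0$, such that $\Psi=X\hat\Psi$ has the following property. The matrix
\[
A(z;x,t)=\Psi(z;x,t)\Psi(z;0,0)^{-1}
\]
extends to an entire function of $z$.
\end{proposition}

\begin{proof}
Define $A^0$ by $A^0(z;0,0)=\one$, by $\e A^0_x=UA^0$ along $t=0$, and by $\e A^0_t=WA^0$ along the vertical segments. It is entire, symmetric and unimodular.

Let $z$ lie on the upper half of the circle $|z|=R_0$. The matrix $\hat M\Lambda e^{-i\hat H\s_3/\e}$ solves the same differential equations as $A^0$ provided that
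\[
\e\Lambda_x=-i\hat p\,[\s_3,\Lambda]+\Delta_1\Lambda\quad(t=0),\qquad \e\Lambda_t=-i\hat q\,[\s_3,\Lambda]+\Delta_2\Lambda .
\]
Here $\Delta_1=\hat M^{-1}(U-\e\hat\Psi_x\hat\Psi^{-1})\hat M$, and $\Delta_2$ is defined likewise. By Proposition \ref{applax}, both are traceless and $O(e^{-c/\e})$.

In the first equation, the unperturbed generators for the two columns are $\operatorname{diag}(0,2i\hat p)/\e$ and $\operatorname{diag}(-2i\hat p,0)/\e$. By \eqref{sign}, the first propagator has norm one for increasing $x$, and the second for decreasing $x$. Prescribe the first column of $\Lambda$ to be $(1,0)^T$ at $x=0$, and the second to be $(0,1)^T$ at $x=L$. Duhamel's formula and Gronwall's inequality give $\Lambda=\one+O(\e^{-1}e^{-c/\e})$ at $t=0$.

The second equation then gives $\Lambda=\one+O(\e^{-1}e^{(C|t|-c)/\e})$. For $T\le c/(2C)$ we obtain $\Lambda=\one+O(e^{-c/\e})$, with a new $c$. The determinant of $\Lambda$ does not depend on $x,t$, and we divide $\Lambda$ by its square root.

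With $G^0=(\hat M\Lambda)(z;0,0)$ and $\J=\hat M\Lambda\hat M^{-1}$ we have shown that
\[
A^0(z;x,t)\,G^0(z)=\J\hat\Psi,\qquad \J=\one+O(e^{-c/\e}).
\]
Extend $G^0$ and $\J$ to the lower half of the circle by symmetry; the identity persists. Let $X$ solve the small norm problem with jump $\J$ on $|z|=R_0$. On this circle $\Psi=X_{\rm out}\hat\Psi=X_{\rm in}A^0G^0$, and so
\[
A=X_{\rm in}(z;x,t)\,A^0(z;x,t)\,X_{\rm in}(z;0,0)^{-1}.
\]
The left side is holomorphic outside the circle and the right side is holomorphic inside. Both take their boundary values in $L^1$. By Morera's theorem $A$ is entire.
\end{proof}

We recall the polynomial description of multisolitons (\cite{ZS,NM}, \cite[Part I, Chapter II]{FT}). Take distinct $z_1,\dots,z_n\in\C^+$ and vectors $\xi_l\in\C^2$ with nonzero entries. Let $\xi_l^\perp\ne0$ be orthogonal to $\xi_l$. For each real $(x,t)$ there is a unique matrix polynomial $P=z^n\one+P_1z^{n-1}+\cdots$ such that
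\begin{equation}\label{sol}
P(z_l)e^{-i\theta(z_l)\s_3/\e}\xi_l=0,\qquad P(\bar z_l)e^{-i\theta(\bar z_l)\s_3/\e}\xi_l^\perp=0,\qquad l=1,\dots,n .
\end{equation}
The matrix $Pe^{-i\theta\s_3/\e}$ solves \eqref{lax}, and $\psi=2i(P_1)_{12}$ is an $n$-soliton solution with eigenvalues $z_l$. It is a Schwartz function of $x$, of mass $\int|\psi|^2dx=4\e\sum\operatorname{Im}z_l$. In particular, the solutions in Theorem \ref{main} have bounded mass.

Multisolitons correspond to rational dressing data \cite{TU}, so it remains to approximate $\Psi(z;0,0)$ by a rational function. For other approximations of non-decaying fNLS solutions by multisolitons see \cite{BGO,JT}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: choice of the solitons.} The matrix $G=\Psi(z;0,0)$ is symmetric and unimodular, $G(\infty)=\one$, and $\|G-\one\|\le\frac13$ for $|z|\ge2R_0$. Hence
\[
G=G[w]\,\operatorname{diag}(G_{11},G_{22}),\qquad G[w]=\begin{pmatrix}1&w\\-w^\sharp&1\end{pmatrix},\qquad w=\frac{G_{12}}{G_{22}},
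\]
with $w(\infty)=0$ and $|w|\le\frac12$ for $|z|\ge2R_0$.

Truncate the Laurent series of $w$ after the term $z^{-n}$, where $n\ge2$. This gives $w_n=z^{-n}\Pi(z)$ with $\Pi$ a polynomial of degree less than $n$, and $|w-w_n|\le2^{-n-1}$ for $|z|\ge4R_0$. Perturb $\Pi$ slightly, so that
\begin{equation}\label{wn}
|w-w_n|\le2^{-n}\qquad\text{for }|z|\ge4R_0,
\end{equation}
$\Pi(0)\ne0$, and $d=z^{2n}+\Pi\Pi^\sharp$ has simple roots. This is possible because the discriminant of $d$ is a polynomial in the real and imaginary parts of the coefficients of $\Pi$, and is nonzero for $\Pi=1$.

The polynomial $d$ is positive on $\R$. Its roots lie in $|z|<4R_0$, since $|w_n|<1$ elsewhere. Let $z_1,\dots,z_n$ be the roots in $\C^+$, and let $\xi_l=(-\Pi(z_l),z_l^n)^T$. Both entries are nonzero, because $\Pi\Pi^\sharp=-z_l^{2n}\neq0$ at $z_l$. Let $P$ and $\psi_\e$ be defined by \eqref{sol}.

The polynomial $P^0=z^nG[w_n]$ has determinant $d$. Its kernels at $z_l$ and $\bar z_l$ are spanned by $\xi_l$ and $\xi_l^\perp$. At a root of $d$ the columns of the adjugate of $P^0$ lie in this kernel. Also $\det P=d$, since both are monic with the same $2n$ roots. Therefore \eqref{sol} shows that
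\[
A_n=Pe^{-i\theta\s_3/\e}(P^0)^{-1}
\]
is entire and unimodular.

\emph{Step 2: comparison.} Put $\Psi_n=z^{-n}Pe^{-i\theta\s_3/\e}\operatorname{diag}(G_{11},G_{22})$. Let $X_n$ equal $\Psi_n\Psi^{-1}$ for $|z|>4R_0$ and $A_nA^{-1}$ for $|z|<4R_0$. Since $\hat H=\theta+O(z^{-1})$, we have $X_n(\infty)=\one$. The jump of $X_n$ on $|z|=4R_0$ is
\[
A\,G[w_n]\,G[w]^{-1}A^{-1}.
\]
On this circle $\|A^{\pm1}\|\le Ce^{C_1/\e}$, where $C_1$ is an upper bound for $|\hat H|$. Take $n=\lceil(2C_1+1)/(\e\log2)\rceil$. By \eqref{wn} the jump is $\one+O(e^{-1/\e})$. The small norm theorem and Proposition \ref{exact} now give
\[
\Psi_n=\bigl(\one+O(e^{-c/\e})\bigr)\hat Me^{-i\hat H\s_3/\e},\qquad |z|\ge5R_0 .
\]
Diagonal factors on the right do not affect the ratio of the entries in a column. Hence
\[
\frac{P_{12}}{P_{22}}=\frac{\hat M_{12}}{\hat M_{22}}+O(e^{-c/\e}),\qquad |z|\ge5R_0 .
\]
Compare the first two Laurent coefficients, using \eqref{rec}, \eqref{psiN} and \eqref{MM}. This gives \eqref{est2} with $\hat\psi=2i\lim_{z\to\infty}z\hat M_{12}$. It also gives \eqref{est} with $\hat\eta$ in place of $\eta$. Finally, $(\hat\eta-\eta)/\e=O(\e)$, and $\psi_N,\psi_N'$ are Lipschitz in $\ph$.
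\end{proof}

\section{Necessity of the Whitham equations}\label{s6}

Let $\ba$ be a $C^1$ modulation on an open set $\Omega\subset\R^2$. We say that $\ba$ is \emph{realized} on $\Omega$ if, along some sequence $\e\to0$, there are smooth solutions $\psi_\e$ of \eqref{nls} on $\Omega$ and $C^1$ phases $\ph^\e:\Omega\to\R^{N+1}$ such that
\[
\psi_\e-\psi_N(\ba,\ph^\e),\qquad \e\partial_x\psi_\e-\psi_N'(\ba,\ph^\e),\qquad \e\ph^\e_x-k,\qquad \e\ph^\e_t-\omega
\]
tend to zero locally uniformly. The last two conditions are the kinematic definitions of the local wavenumbers and frequencies. By themselves they give only the $N+1$ equations $k_t=\omega_x$ for $2N+2$ real unknowns.

\begin{theorem}\label{nec}
Every regular $C^1$ modulation that is realized on $\Omega$ satisfies \eqref{wh}.
\end{theorem}

\begin{proof}
Take a closed rectangle in $\Omega$ with sides parallel to the axes. Fix a large $z$ with $\arg z$ near $\pi/4$, so that $\operatorname{Im}p\ge1$ and $\operatorname{Im}q\ge1$ on the rectangle. Write a vector solution of \eqref{lax} with potential $\psi_\e$ as $M(z;\ba,\ph^\e)y$, where $y=(1,0)^T$ at the lower left corner.

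For the unmodulated wave, the two matrices in \eqref{lax} are
\[
(k\cdot\partial_\ph M-ipM\s_3)M^{-1}\qquad\text{and}\qquad(\omega\cdot\partial_\ph M-iqM\s_3)M^{-1}.
\]
The derivatives of $M$ in $\ba$ and $\ph$ are bounded. The hypothesis therefore gives
\[
\e y_x=(-ip\s_3+o(1))y,\qquad \e y_t=(-iq\s_3+o(1))y ,
\]
uniformly on the rectangle.

As long as $\zeta=y_2/y_1$ satisfies $|\zeta|\le1$, we have $\e\zeta_x=2ip\zeta+o(1)$ and $\e\zeta_t=2iq\zeta+o(1)$. Thus $|\zeta|$ is strictly decreasing in $x$ and in $t$ wherever it equals one. It follows that $|\zeta|\le1$ and $y_1\ne0$ on the whole rectangle, and
\[
\e\,d\log y_1=-i(p\,dx+q\,dt)+o(1).
\]
So $p\,dx+q\,dt$ is a uniform limit of exact forms, and $p_t=q_x$. This holds for an open set of $z$, hence for all $z$ off the cuts. Lemma \ref{closed} completes the proof.
\end{proof}

\begin{corollary}\label{iff}
Let $\ba$ be a regular $C^1$ modulation on $\Omega$ whose velocities $V_j$ are all non-real. The following are equivalent: 1) $\ba$ satisfies \eqref{wh}; 2) $\ba$ is realized near every point of $\Omega$; 3) $\ba$ is realized near every point of $\Omega$ by multisolitons of bounded mass, with error $O(\e)$.
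\end{corollary}

\begin{proof}
Clearly 3) implies 2), and 2) implies 1) by Theorem \ref{nec}. Assume 1). Each equation in \eqref{wh} is a Beltrami equation with a $C^1$ coefficient, so $\ba$ is smooth by Schauder estimates. Smooth solutions of an analytic elliptic system are analytic \cite{Mo}. Theorem \ref{main}, after a translation, gives 3).
\end{proof}

\section{Solutions of the Whitham equations that come from a $g$-function}\label{s7}

Let $f_0=f_0^\sharp$ be independent of $x,t$, smooth on the cuts and holomorphic near the branchpoints, and let $f=f_0+2\theta$. For $(x,t)$ near the origin the cuts are moved only close to their endpoints. The $g$-function is the bounded function, holomorphic in $\C\setminus\g$, with
\[
g_++g_-=f-\tilde\eta_j\ \text{ on }\g_j,\qquad g(\infty)=0 .
\]
These conditions determine the real constants $\tilde\eta_j$. Up to an additive constant, this is the function of \cite[Section 5]{TE}. Near $\al_j$ we always have $2g-f+\tilde\eta_j=O((z-\al_j)^{1/2})$. The modulation equation at $\al_j$, for which \cite[Theorem 6.1]{TE} gives three equivalent forms, is
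\begin{equation}\label{mod}
2g-f+\tilde\eta_j=O\bigl((z-\al_j)^{3/2}\bigr).
\end{equation}
We say that $\ba$ \emph{comes from a $g$-function} if, for some $f_0$, every nonconstant $\al_j$ satisfies \eqref{mod} near the origin.

The following criterion is the counterpart for $g$-functions of Tsarev's theorem on the generalized hodograph transform \cite{Ts}; see \cite{Kr,EKV} for related representations. Its necessity part is implicit in \cite[Section 6]{TE}.

\begin{theorem}\label{gthm}
A regular real analytic solution of \eqref{wh} near the origin comes from a $g$-function if and only if each $\al_j$ is either constant or has $(\al_j)_x(0,0)\ne0$.
\end{theorem}

\begin{proof}
Suppose that $\ba$ comes from a $g$-function. At a nonconstant branchpoint $2g-f+\tilde\eta_j=(z-\al_j)^{3/2}h_j$, and at a constant one it equals $(z-\al_j)^{1/2}h_j$. By the Plemelj formula, $h_j$ is analytic in $z,x,t$. In both cases $g_x$ is bounded. Lemma \ref{uniq} gives $p=z-g_x$ and $k_j=(\tilde\eta_j)_x$, so that $\partial_x(2g-f+\tilde\eta_j)=-2s_j$. At a nonconstant branchpoint this yields
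\[
\tfrac32(\al_j)_x\,h_j(\al_j)=2a_j(\al_j)\ne0 .
\]

For the converse we first construct a primitive $S_\nu$ of the closed form $s_\nu(dx+v_\nu\,dt)$, for $z$ in a small disc $D_\nu$ around $\al_\nu(0,0)$. If $\al_\nu$ is constant, take the primitive that vanishes at the origin. Otherwise let $x_\nu(z,t)$ be the holomorphic solution of $\al_\nu(x_\nu,t)=z$, and put
\[
S_\nu=\int_{x_\nu(z,t)}^xs_\nu(z;x',t)\,dx' .
\]
This is $(z-\al_\nu(x,t))^{3/2}$ times a holomorphic function. Its $t$-derivative is $v_\nu s_\nu$ by Lemma \ref{closed}, because $s_\nu$ vanishes at the lower limit.

Let $S^0=S_\nu(z;0,0)$ in $D_\nu$. Let $\chi$ be a real smooth cutoff, invariant under conjugation, supported in $\bigcup D_\nu$ and equal to one in smaller discs $D_\nu'$. With the cuts at $(0,0)$, define
\[
g_0(z)=-\frac1{\pi i}\int_\g\frac{\chi S^0_+\,d\zeta}{\zeta-z},\qquad f_0=g_{0+}+g_{0-}.
\]
In $D_\nu'$ the sum $g_0+S^0$ is bounded and has no jump. So $f_0$ extends to $D_\nu'$ as the holomorphic function $2(g_0+S^0)$.

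Let $H$ and $\eta$ be the primitives of $p\,dx+q\,dt$ and $k\,dx+\omega\,dt$ that vanish at the origin. Away from the branchpoints put $g=g_0+\theta-H$. Then $g(\infty)=0$ and $g_++g_-=f-\eta_j$ on $\g_j$. Near $\partial D_\nu'$ we have $H=\eta_j/2+S_\nu-S^0$, and hence
\[
g=\tfrac12(f-\eta_j)-S_\nu .
\]
This formula continues $g$ into $D_\nu'$, with the cut ending at $\al_\nu(x,t)$. Thus $g$ is the $g$-function of $f_0$, and \eqref{mod} holds at every nonconstant branchpoint.
\end{proof}

\begin{example}
The genus zero solution with $\al_0(x,0)=i\operatorname{sech}x$ fails the criterion at the origin. So does any solution in which a nonconstant branchpoint has a critical point there. Theorem \ref{main} applies across such points, because its proof never inverts the maps $x\mapsto\al_j(x,t)$.
\end{example}

\end{document}
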